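\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\lk}{lk}

\newtheorem{teo}{Theorem}[section]
\newtheorem{dfn}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[teo]{Example}

\title[Sigma-invariants of even Artin groups via Morse theory]
{On the Sigma-invariants of even Artin groups of $\FC$-type via Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blasco-Garc\'ia, Cogolludo-Agust\'in and Mart\'inez-P\'erez proved that a character $\chi$ of an
even Artin group $G$ of $\FC$-type lies in $\Sigma^n(G,\ZZ)$ whenever it satisfies their strong
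$n$-link condition. We give a short proof that uses nothing about Sigma-invariants beyond their
definition. A single Morse function shows that the part of the universal cover of the Salvetti
complex where $\chi\geq 0$ is itself $(n-1)$-acyclic. The same function gives the homotopical
version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The invariants $\Sigma^n(G,\ZZ)$ and $\Sigma^n(G)$ of Bieri, Neumann, Strebel and
Renz~\cite{BNS,BR,Renz} record the directions $\chi:G\to\RR$ in which a group $G$ keeps its
finiteness properties. For right-angled Artin groups, Meier, Meinert and VanWyk~\cite{MMVW}
described them in terms of links in the defining graph. Blasco-Garc\'ia, Cogolludo-Agust\'in and
Mart\'inez-P\'erez~\cite{BCM} extended the sufficiency half of this description to even Artin groups
of $\FC$-type. Our purpose is to give a simpler proof of their theorem, and we begin with the
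notation needed to state it.

Let $\Gamma$ be a finite simple graph whose edges carry positive even labels. The \emph{even Artin
group} $A_\Gamma$ has the vertices of $\Gamma$ as generators and one relation $(vw)^k=(wv)^k$ for
each edge $\{v,w\}$ with label $2k$. A \emph{clique} is a complete subgraph, possibly empty, and we
identify it with its set of vertices. The group $A_\Gamma$ is of \emph{$\FC$-type} if the Coxeter
group $A_X/\langle\!\langle v^2: v\in X\rangle\!\rangle$ is finite for every clique $X$.

Fix a character $\chi:A_\Gamma\to\RR$. A vertex $v$ is \emph{dead} if $\chi(v)=0$, and an edge
$\{v,w\}$ is \emph{dead} if its label exceeds $2$ and $\chi(v)+\chi(w)=0$. Deleting the dead
vertices and the open dead edges from $\Gamma$ leaves the \emph{living subgraph} $\LL^\chi$. The
\emph{dead part} of a clique $X$ is
$$D(X)=\{v\in X\mid v\text{ is dead or lies on a dead edge of }X\}.$$
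We call a clique $\Delta$ \emph{dead} if $D(\Delta)=\Delta$; this includes $\Delta=\emptyset$. (The
subgroups generated by dead cliques form the set denoted $\mathcal{B}^\chi$ in~\cite{BCM}.) We
write $\lk_{\LL^\chi}(\Delta)$ for the full subgraph of $\LL^\chi$ on those vertices that are
adjacent in $\Gamma$ to every vertex of $\Delta$, and $\hat{\lk}_{\LL^\chi}(\Delta)$ for its flag
complex.

\begin{dfn}[\cite{BCM}]\label{dfn:link}
The \emph{strong $n$-link condition} holds for $\chi$ if $\hat{\lk}_{\LL^\chi}(\Delta)$ is
$(n-1-|\Delta|)$-acyclic for every dead clique $\Delta$ with $|\Delta|\leq n$. The
\emph{homotopical strong $n$-link condition} holds if each of these complexes is
$(n-1-|\Delta|)$-connected.
\end{dfn}

\begin{teo}[{\cite[Theorem 1.2]{BCM}}]\label{teo:main}
If $G=A_\Gamma$ is an even Artin group of $\FC$-type and $\chi:G\to\RR$ is a non-zero character
satisfying the strong $n$-link condition, then $[\chi]\in\Sigma^n(G,\ZZ)$.
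\end{teo}

The proof in~\cite{BCM} works in the Deligne complex, where stabilizers are infinite. It rests on
two results of Sigma-theory: the criterion~\cite[Theorem 3.2]{MMVW} for actions with non-trivial
stabilizers, and the lemma on centers~\cite[Lemma 2.1]{M2001}. To apply them one has to prove that a
certain coset poset is highly acyclic. This takes a filtration, a nerve argument for the cosets of
the proper standard subgroups of a clique group, and two applications of Quillen's fiber theorem.
Escart\'in-Ferrer and Mart\'inez-P\'erez~\cite{EM} carried this scheme over to all Artin groups
satisfying the $K(\pi,1)$-conjecture. The recent work~\cite{AEM} treats general actions with a
strong fundamental domain through the same criterion; for the Deligne complex its hypotheses exclude
dead vertices and dead edges.

We use none of these tools. We work in the universal cover of the Salvetti complex, where the action
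is free and every cell is a product of intervals and polygons. To each cell we attach its
\emph{base}, the smallest face containing all the vertices of the cell at which $\chi$ is least. The
whole proof comes from one observation: \emph{a cell belonging to the clique $X$ has a base
belonging to the clique $D(X)$}. As a result, the cells with a given base form one of the links in
Definition~\ref{dfn:link}, and the Morse lemma applies. We obtain somewhat more than
Theorem~\ref{teo:main}: the subcomplex where $\chi\geq0$ is $(n-1)$-acyclic, so its cellular chains
are an explicit partial resolution of the kind required in the definition of $\Sigma^n(G,\ZZ)$.

Morse theory on the Salvetti complex is due to Bestvina and Brady~\cite{BB}. The closest precedent
for our argument is the work of Bux and Gonzalez~\cite{BG}, who used it to recover the
Sigma-invariants of right-angled Artin groups. It has also been applied to other Artin groups, for
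the character sending every generator to $1$; see~\cite{FM}. A general character may zigzag along
the boundary of a polygon, and then it has no affine extension; bases are our way around this.
Lexicographic Morse functions and the passage to the barycentric subdivision are familiar devices,
for which see~\cite{WZ,Za}. The splitting of a clique into a dead part and a clique of its link
appears in~\cite[Section 5]{BCM}, in a $p$-local form, where it serves to compute the homology of
$\ker\chi$.

Section~\ref{sec:sigma} recalls the definitions and the Morse lemma, Section~\ref{sec:artin}
describes the cells and their bases, and Section~\ref{sec:proof} proves Theorem~\ref{teo:main}. The
homotopical version is recorded in Section~\ref{sec:homotopic}. We do not address the converse of
Theorem~\ref{teo:main}, nor the more general groups of~\cite{EM}.

\section{Sigma-invariants}\label{sec:sigma}

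Let $\chi:G\to\RR$ be a non-zero character, $[\chi]$ its class up to positive multiples, and
$G_\chi$ the monoid $\{g\in G\mid\chi(g)\geq0\}$. By definition, $[\chi]\in\Sigma^n(G,\ZZ)$ if the
trivial $\ZZ G_\chi$-module $\ZZ$ is of type $\FP_n$, that is, if there is an exact sequence
$$F_n\to\dots\to F_0\to\ZZ\to0$$
in which the $F_j$ are finitely generated free $\ZZ G_\chi$-modules.

Suppose that $G$ has a finite classifying space with one vertex, and identify the vertices of its
universal cover $Y$ with $G$. Let $Y^{\geq a}$ be the subcomplex of those cells all of whose
vertices satisfy $\chi\geq a$. By definition, $[\chi]\in\Sigma^n(G)$ if, for some $a\leq0$, the
inclusion $Y^{\geq0}\subseteq Y^{\geq a}$ is trivial on $\pi_j$ for all $j<n$. For $n=0$ both
invariants contain every $[\chi]$, so we assume $n\geq1$ from now on.

As usual, ``$m$-acyclic'' refers to reduced integral homology in degrees at most $m$. Both
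``$m$-acyclic'' and ``$m$-connected'' mean non-empty for $m=-1$ and are vacuous for $m<-1$. In
particular the restriction $|\Delta|\leq n$ can be dropped from Definition~\ref{dfn:link}. The join
$S^{d-1}\star L$, where $S^{-1}=\emptyset$, is the $d$-fold suspension of $L$. Hence it is
$(m+d)$-acyclic if $L$ is $m$-acyclic, and likewise for connectivity.

We need the following form of the Morse lemma of~\cite{BB}.

\begin{lem}\label{lem:morse}
Let $Z$ be a contractible simplicial complex and $Z_0\subseteq Z_1\subseteq\cdots$ full subcomplexes
with union $Z$. Assume that, for each $i\geq1$, the vertices of $Z_i$ outside $Z_{i-1}$ are pairwise
non-adjacent and their links in $Z_i$ are $(n-1)$-acyclic (resp.\ $(n-1)$-connected). Then $Z_0$ is
$(n-1)$-acyclic (resp.\ $(n-1)$-connected).
\end{lem}

\begin{proof}
The complex $Z_i$ is obtained from $Z_{i-1}$ by coning off these links. In the first case, excision
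gives $H_j(Z_i,Z_{i-1})=0$ for $j\leq n$. In the second, coning off an $(n-1)$-connected subcomplex
amounts, up to homotopy, to attaching cells of dimension greater than $n$. So the inclusions
$Z_{i-1}\subseteq Z_i$ induce bijections on $H_j$ (resp.\ $\pi_j$) for $j<n$, and by compactness so
does $Z_0\subseteq Z$.
\end{proof}

\section{Even Artin groups and their Salvetti complexes}\label{sec:artin}

For the rest of the paper $G=A_\Gamma$ is an even Artin group of $\FC$-type and $\chi:G\to\RR$ is a
non-zero character. A triangle with labels $p,q,r$ has a finite Coxeter group only if
$1/p+1/q+1/r>1$. Since labels are even, it follows that
\begin{equation}\label{eq:FC}
\text{within a clique, the edges with label greater than $2$ are pairwise disjoint.}
\end{equation}
These edges, together with the remaining single vertices, partition a clique $X$ into
\emph{blocks}, and $A_X$ is the direct product of the groups $A_B$ of its blocks.

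\subsection{The Salvetti complex}

For a block $B$, let $K_B$ be the presentation complex of $A_B$. It is a circle if $B$ is a vertex,
and a wedge of two circles with a $4k$-gon attached if $B$ is an edge with label $2k$. For a clique
$X$ put $K_X=\prod_BK_B$, the product over its blocks. This complex has one cell of dimension $|X'|$
for each $X'\subseteq X$, which we say has \emph{type} $X'$, and it contains $K_{X'}$ as a
subcomplex. Gluing the $K_X$ along these subcomplexes gives the \emph{Salvetti complex} $K_\Gamma$.
It has one cell for each clique, and its $2$-skeleton is the presentation complex of $G$.

Let $Y$ be the universal cover of $K_\Gamma$. Its cells inherit types, and $G$ acts simply
transitively on the cells of each type. The next lemma is well known~\cite{CD,CD2}. We include the
usual argument by amalgams (compare~\cite{ES}), which is very short in the even case.

\begin{lem}\label{lem:salvetti}
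The complex $Y$ is contractible. Its closed cells are embedded, and a cell of type $X$ is a product
of intervals and polygons, one for each block of $X$.
\end{lem}

\begin{proof}
If $\Lambda\subseteq\Gamma$ is a full subgraph, then $A_\Lambda\to A_\Gamma$ is injective: as labels
are even, killing the other generators defines a left inverse.

We show that $K_\Gamma$ is aspherical by induction on the number of vertices. A one-relator
presentation complex is aspherical if the relator is not a proper power~\cite{Lyndon,Cockcroft}.
This applies to $(vw)^k(v^{-1}w^{-1})^k$, so each $K_B$ is aspherical, and hence so is $K_\Gamma$
when $\Gamma$ is a clique. Otherwise take distinct non-adjacent vertices $u,v$. Then $K_\Gamma$ is
the union of $K_{\Gamma\setminus u}$ and $K_{\Gamma\setminus v}$, which meet in
$K_{\Gamma\setminus\{u,v\}}$. These three complexes are aspherical and the last is
$\pi_1$-injective in the other two. By Whitehead's theorem such a union is aspherical
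(see~\cite[Theorem 1B.11]{Hatcher}).

Since $A_X\to G$ is injective, the universal cover $\prod_B\widetilde K_B$ of $K_X$ embeds in $Y$.
It remains to see that the $4k$-gon of a block $\{v,w\}$ embeds in $\widetilde K_B$. Its corners are
the prefixes of $(vw)^k$ and $(wv)^k$. They are distinct, because they map onto the $4k$ elements of
the dihedral Coxeter group.
\end{proof}

From now on cells are closed, and $c'\leq c$ means that $c'$ is a face of $c$.

\subsection{The base of a cell}

\begin{dfn}
The \emph{height} $h(c)$ of a cell $c$ of $Y$ is the minimum of $\chi$ on its vertices, and the
vertices attaining it are the \emph{lowest} vertices of $c$. The \emph{base} $\beta(c)$ is the
smallest face of $c$ containing all of them. The cell $c$ is \emph{flat} if $\beta(c)=c$.
\end{dfn}

Clearly $\beta(gc)=g\beta(c)$ for $g\in G$. Comparing sets of lowest vertices gives two more
properties.
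\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} If $c'\leq c$, then $h(c')\geq h(c)$, and in case of equality
$\beta(c')\leq\beta(c)$.
\item\label{B2} If $\beta(c)\leq c'\leq c$, then $h(c')=h(c)$ and $\beta(c')=\beta(c)$. In
particular, $\beta(c)$ is flat.
\end{enumerate}

\begin{lem}\label{lem:base}
If $c$ has type $X$, then $\beta(c)$ has type $D(X)$.
\end{lem}

\begin{proof}
Translate $c$ into $\prod_B\widetilde K_B$. As $\chi$ is additive over the factors, the base of $c$
is the product of the bases of its factors. Also $D(X)=\bigcup_BD(B)$, since a dead edge of $X$ is a
block. So we may assume that $X$ is a single block.

If $X=\{v\}$, the base is the whole interval when $\chi(v)=0$ and an endpoint otherwise, as claimed.
Let $X=\{v,w\}$ have label $2k\geq4$. Put $a=\chi(v)$, $b=\chi(w)$ and $m=a+b$, and assume
$a\geq b$. After a translation, $\chi$ takes the following values on the vertices of the polygon:
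\begin{align*}
&jm\ \text{ at }(vw)^j\text{ and }(wv)^j &&(0\leq j\leq k),\\
&jm+a\ \text{ at }(vw)^jv,\qquad jm+b\ \text{ at }(wv)^jw &&(0\leq j<k).
\end{align*}
\begin{itemize}
\item If $m>0$, then $a>0$ and only $1$ and $w$ can be lowest. The base is the side of type $\{w\}$
joining them if $b=0$, and a vertex otherwise.
\item If $m<0$, then $b<0$ and only $(wv)^{k-1}w$ and $(wv)^k$ can be lowest. The base is the side
of type $\{v\}$ joining them if $a=0$, and a vertex otherwise.
\item If $m=0$, that is, if the edge $X$ is dead, then $w$ and $wvw$ are both lowest. No side
contains both, so the base is the whole polygon.
\end{itemize}
In each case the type of the base is $D(X)$.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $\tau$ be a flat cell of type $\Delta$. Then $\Delta$ is a dead clique, and the cells
$c\neq\tau$ with $\beta(c)=\tau$ form a poset isomorphic to the poset of non-empty simplices of
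$\hat{\lk}_{\LL^\chi}(\Delta)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:base}, $D(\Delta)=\Delta$. Moreover $\beta$ is an equivariant map from the cells
of type $X$ to those of type $D(X)$, and $G$ is simply transitive on both sets, so this map is a
bijection. Hence the cells with base $\tau$ consist of exactly one cell $c_X$ of type $X$ for each
clique $X$ with $D(X)=\Delta$, and $c_\Delta=\tau$.

If $c_{X'}\leq c_X$, then $X'\subseteq X$. Conversely, let $X'\subseteq X$ both have dead part
$\Delta$. Each corner of a polygon lies on a side of each of its two types, so the product $c_X$ has
a face of type $X'$ containing $\tau$. By~\ref{B2} this face has base $\tau$, so it is $c_{X'}$.

It remains to check that the cliques $X$ with $D(X)=\Delta$ are precisely the sets
$\Delta\sqcup\sigma$ with $\sigma$ a clique of $\lk_{\LL^\chi}(\Delta)$. If $D(X)=\Delta$, then
$X\setminus\Delta$ contains no dead vertex and no dead edge, so it is such a clique. Conversely, let
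$X=\Delta\sqcup\sigma$. Then $D(X)\supseteq D(\Delta)=\Delta$. Suppose that some $v\in\sigma$
belongs to $D(X)$. As $\sigma$ is a clique of $\LL^\chi$, we have $\chi(v)\neq0$ and there is a dead
edge $\{v,w\}$ with $w\in\Delta$. Then $\chi(w)\neq0$ and $w\in D(\Delta)$, so $w$ also lies on a
dead edge of $\Delta$. This contradicts~\eqref{eq:FC}.
\end{proof}

\section{Proof of Theorem~\ref{teo:main}}\label{sec:proof}

We build $Y$ from $Y^{\geq0}$ by working downwards, adding each flat cell after the other cells that
have it as their base.

\begin{prop}\label{prop:main}
If the strong $n$-link condition holds for $\chi$, then $Y^{\geq0}$ is $(n-1)$-acyclic. If the
homotopical strong $n$-link condition holds, then $Y^{\geq0}$ is $(n-1)$-connected.
\end{prop}

\begin{proof}
There are finitely many orbits of cells. So we may rescale $\chi$ so that its values at two vertices
of a cell are either equal or at least $1$ apart. For a cell $c$ put
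$$\Phi(c)=\bigl(-\lfloor h(c)\rfloor,\ \dim\beta(c),\ \delta(c)\bigr),\qquad
\delta(c)=\begin{cases}\infty&\text{if $c$ is flat,}\\ \dim c&\text{otherwise,}\end{cases}$$
and order these triples lexicographically. We claim that, for a proper face $c'$ of $c$,
\begin{equation}\label{eq:order}
\Phi(c')>\Phi(c)\ \text{ if }c'=\beta(c),\qquad\Phi(c')<\Phi(c)\ \text{ otherwise.}
\end{equation}
Indeed, if $c'=\beta(c)$, then by~\ref{B2} the first two coordinates agree and
$\delta(c')=\infty>\delta(c)$. Let $c'\neq\beta(c)$. If $h(c')>h(c)$, then $h(c')\geq h(c)+1$ and
the first coordinate drops. If not, \ref{B1} gives $h(c')=h(c)$ and $\beta(c')\leq\beta(c)$. Then
either the second coordinate drops, or $\beta(c')=\beta(c)\neq c'$ and
$\delta(c')=\dim c'<\delta(c)$. This proves~\eqref{eq:order}.

Let $Z$ be the barycentric subdivision of $Y$. Its vertices are the cells of $Y$ and its simplices
are the chains of cells. The subdivision $Z_0$ of $Y^{\geq0}$ is the full subcomplex on the cells
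for which the first coordinate of $\Phi$ is at most $0$. On the remaining cells that coordinate is a
positive integer, and the other two coordinates take finitely many values. So the values of $\Phi$
on these cells can be listed as $\phi_1<\phi_2<\cdots$. Let $Z_i$ be the full subcomplex on the
cells with $\Phi\leq\phi_i$.

By~\eqref{eq:order}, adjacent vertices of $Z$ have different values of $\Phi$. Also
by~\eqref{eq:order}, if $\Phi(c)=\phi_i$, the link of $c$ in $Z_i$ is spanned by the proper faces of
$c$ other than $\beta(c)$, together with the cells $c''\neq c$ such that $\beta(c'')=c$. There are
two cases.
\begin{enumerate}[label=\roman*)]
\item \emph{The cell $c$ is not flat.} Then $c$ is not the base of any cell. The link is the
subdivided sphere $\partial c$ with the open star of the single vertex $\beta(c)$ removed. It is a
deformation retract of a punctured sphere, so it is contractible.
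\item \emph{The cell $c$ is flat, of type $\Delta$.} Then all proper faces of $c$ occur. By
Lemma~\ref{lem:fiber}, $\Delta$ is dead and the link is homeomorphic to
$$S^{|\Delta|-1}\star\hat{\lk}_{\LL^\chi}(\Delta).$$
By hypothesis the second factor is $(n-1-|\Delta|)$-acyclic (resp.\ $(n-1-|\Delta|)$-connected), so
the join is $(n-1)$-acyclic (resp.\ $(n-1)$-connected).
\end{enumerate}
As $Z$ is contractible by Lemma~\ref{lem:salvetti}, Lemma~\ref{lem:morse} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
For each clique $X$ choose a cell $e_X$ of type $X$ having $1$ as a lowest vertex. Then
$h(ge_X)=\chi(g)$, so the cells of $Y^{\geq0}$ are the $ge_X$ with $g\in G_\chi$, each occurring
once. Thus the cellular chain group $C_j(Y^{\geq0})$ is a free $\ZZ G_\chi$-module on the finite set
of cliques with $j$ vertices. By Proposition~\ref{prop:main} the sequence
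$$C_n(Y^{\geq0})\to\dots\to C_0(Y^{\geq0})\to\ZZ\to0$$
is exact. Hence $[\chi]\in\Sigma^n(G,\ZZ)$.
\end{proof}

The smallest example already shows all three kinds of base.

\begin{exam}
Let $\Gamma$ be an edge $\{v,w\}$ with label $4$. The table lists the values of three characters
along the two halves of the octagon.
$$
\begin{array}{c|c|c|l}
(\chi(v),\chi(w))&\text{along }vwvw&\text{along }wvwv&\text{base}\\ \hline
(2,-1)&0,2,1,3,2&0,-1,1,0,2&\text{the vertex }w\\
(1,0)&0,1,1,2,2&0,0,1,1,2&\text{the side from }1\text{ to }w\\
(1,-1)&0,1,0,1,0&0,-1,0,-1,0&\text{the octagon}
\end{array}
$$
The first character has three local minima on the boundary, but only the global one matters. In the
first two rows every link in Definition~\ref{dfn:link} is a non-empty simplex, so $Y^{\geq0}$ is
contractible. In the third row $\LL^\chi$ consists of two points and the strong $1$-link condition
fails. In fact $[\chi]\notin\Sigma^1(G)$ in that case~\cite[p.~76]{M2001}.
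\end{exam}

\section{The homotopical invariants}\label{sec:homotopic}

The homotopical statement needs no further work.

\begin{teo}[{\cite[Theorem 6.1]{BCM}}]
If $G=A_\Gamma$ is an even Artin group of $\FC$-type and $\chi:G\to\RR$ is a non-zero character
satisfying the homotopical strong $n$-link condition, then $[\chi]\in\Sigma^n(G)$.
\end{teo}

\begin{proof}
By Lemma~\ref{lem:salvetti}, $K_\Gamma$ is a finite classifying space for $G$ with one vertex. By
Proposition~\ref{prop:main}, $Y^{\geq0}$ is $(n-1)$-connected. So the definition of $\Sigma^n(G)$ is
satisfied with $a=0$.
\end{proof}

\end{document}
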